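# The number of measurements needed to witness steering in unknown Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many quadrature variances must be measured to find a steering witness for an unknown $N$-mode Gaussian state. For bounded variances and a fixed amount of steering, every non-adaptive scheme, random or not, needs a constant fraction of the $N(2N+1)$ settings of full tomography. We give an adaptive procedure that needs only $O(N\ln N)$ settings. For parties of comparable size we prove that this order is optimal, including the logarithm. As the amount of steering $\varepsilon$ tends to zero, the optimal number for such parties is $\min\{N^2,N/\sqrt\varepsilon\}$ up to one logarithmic factor. We also give linear constraints that describe all second-moment witnesses for any number of steered modes, and show that the adaptive scaling survives statistical errors.

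## 1. Introduction

Certifying a quantum correlation should be easier than reconstructing the state that carries it. We ask how much easier it is for steering, the effect at the centre of the arguments of Einstein, Podolsky and Rosen [1] and of Schrödinger [2]. In its modern formulation [3], steering lets Bob verify entanglement without trusting Alice, and it underlies one-sided device-independent key distribution [4].

For Gaussian states and Gaussian measurements, steerability is decided by the covariance matrix (CM) [3]. Building on work on entanglement [5–7], Mihaescu, Kampermann, Isar and Bruß [8] characterized the steering witnesses that are linear in the CM. They proposed to measure random quadrature variances until a semidefinite program (SDP) finds a witness. Their linear constraints are exact only when Bob holds one mode. Their evidence for a saving over tomography is numerical: typically 8–9 settings instead of 10 for two modes, and 19 instead of 21 for three. Later work has produced entanglement criteria that involve few prescribed moments [9] and has determined the number of copies needed for Gaussian tomography [10]. To our knowledge, the number of settings needed to witness steering in an unknown state has remained open.

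We answer this question in the measurement model of Ref. [8], where one setting yields one variance. Let Alice and Bob hold $N_A$ and $N_B$ modes, and put $N=N_A+N_B$ and $K=\min\{N_A,N_B\}$. For bounded variances and a fixed amount of steering we prove the following bounds, up to constant factors (Theorem 5).

| Choice of settings | Necessary | Sufficient |
|---|---|---|
| Non-adaptive, possibly random, as in Ref. [8] | $N^2$ | $N^2$ |
| Adaptive and deterministic | $N_AN_B$ | $N_AN_B$ |
| Adaptive and random | $N+K\ln K$ | $N\ln 2K$ |

The closest earlier results belong to numerical linear algebra. Our procedure is a Krylov iteration with a random start, a standard method [11]. Needell, Swartworth and Woodruff [12] used it to test positivity of a $d\times d$ matrix. At a fixed relative gap, they also showed that a certificate of non-positivity costs about $d$ adaptive or $d^2$ non-adaptive bilinear queries, up to logarithmic factors. Logarithmic lower bounds are known for the number of matrix–vector products [13] and, up to a factor $\ln\ln d$, for the number of rounds of linear measurements [14]. These do not give a bound of order $d\ln d$ on the total number of scalar measurements when each may depend on all previous ones. Theorem 3 proves such a bound. For weak steering we use Wishart matrices, whose role in query lower bounds is known from Refs. [15, 16].

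Section 2 fixes the notation and the model. Section 3 gives the exact linear constraints, and Section 4 the adaptive procedure. The lower bounds are proved in Section 5. Section 6 treats statistical errors and Section 7 concludes.

## 2. Gaussian states and Gaussian steering

Let $\hat{\mathbf R}=(\hat x_1,\hat p_1,\dots,\hat x_N,\hat p_N)^T$, with $[\hat R_i,\hat R_j]=i\Omega_{ij}$ and $\Omega=\Omega_A\oplus\Omega_B$. We normalize CMs so that the vacuum has $\gamma=I$. A real symmetric matrix

$$\gamma=\begin{pmatrix}\gamma_A&\gamma_{12}\\ \gamma_{12}^T&\gamma_B\end{pmatrix}$$

is a CM if and only if $\gamma+i\Omega\ge0$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle X,Y\rangle=\mathrm{Tr}[X^TY]$. The signs $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that do not depend on $N_A$ and $N_B$.

Let $\Sigma=\gamma_B-\gamma_{12}^T\gamma_A^{-1}\gamma_{12}$ be the Schur complement, with symplectic eigenvalues $\nu_1\le\dots\le\nu_{N_B}$. Put $\nu(\gamma)=\nu_1$ and $J=0_A\oplus\Omega_B$. For $t\ge0$,

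$$\gamma+itJ\ge0\iff\Sigma+it\Omega_B\ge0\iff t\le\nu(\gamma).\tag{1}$$

A Gaussian state is steerable from Alice to Bob by Gaussian measurements if and only if $H:=\gamma+iJ$ has a negative eigenvalue [3], that is, if and only if $\nu(\gamma)<1$.

Following Theorem 4 of Ref. [8], a *witness* is a real symmetric $Z\ge0$ whose block $Z_B$ satisfies $\mathrm{str}[Z_B]\ge\frac12$. Here $\mathrm{str}$ is the sum of the symplectic eigenvalues. For $M\ge0$ it obeys [6]

$$\inf_{\sigma+i\Omega_B\ge0}\mathrm{Tr}[M\sigma]=2\,\mathrm{str}[M].\tag{2}$$

Since $\gamma\ge0_A\oplus\Sigma$ and $\Sigma/\nu(\gamma)$ is a CM, every witness satisfies

$$\mathrm{Tr}[Z\gamma]\ge\mathrm{Tr}[Z_B\Sigma]\ge\nu(\gamma).\tag{3}$$

A value $\mathrm{Tr}[Z\gamma]<1$ therefore certifies steering.

### 2.1. Measurement procedures

A *setting* is a vector $u\in\mathbb R^{2N}$. Its outcome is $q(u)=u^T\gamma u$, which is twice the variance of $u^T\hat{\mathbf R}$. Any setting can be realized with passive optics and one homodyne detector [8]. Outcomes are taken to be exact until Section 6.

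A *procedure* chooses at most $m$ settings $u_j$, each a measurable function of the earlier outcomes and of a random seed. It is *deterministic* if it ignores the seed, and *non-adaptive* if the choice of settings ignores the outcomes. A run *detects* $\gamma$ if it returns a witness $Z=\sum_jc_ju_ju_j^T$ with $\mathrm{Tr}[Z\gamma]=\sum_jc_jq(u_j)<1$.

**Definition 1.** *For $E>1$ and $0<\varepsilon<1$, let $\mathcal S(E,\varepsilon)$ be the set of CMs with $\gamma\le EI$ and $\nu(\gamma)\le1-\varepsilon$. Let $m_{\rm ad}$ be the least $m$ for which some procedure detects each $\gamma\in\mathcal S(E,\varepsilon)$ with probability at least $2/3$. Define $m_{\rm det}$ and $m_{\rm na}$ in the same way for deterministic and for non-adaptive procedures.*

The two-mode squeezed vacuum with $\|\gamma\|=E$ has $\nu=1-\varepsilon_E$, where

$$\varepsilon_E=1-\frac{2E}{1+E^2}.$$

Our bounds at fixed $\varepsilon$ hold for every $\varepsilon<\varepsilon_E$.

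## 3. Linear constraints for steering witnesses

The SDP of Ref. [8] imposes $Z_B+\frac{i}{2N_B}\Omega_B\ge0$. The exact condition is obtained by making the antisymmetric part a variable, as in the duality used by Hyllus and Eisert for entanglement [5].

**Proposition 1.** *Let $\gamma$ be a CM.*

*(i) A real symmetric $Z\ge0$ is a witness if and only if there is a real antisymmetric $Y$ with*

$$Z_B+iY\ge0,\qquad \mathrm{Tr}[Y\Omega_B]\ge1.\tag{4}$$

*(ii) The minimum of $\mathrm{Tr}[Z\gamma]$ over all witnesses is $\nu(\gamma)$. It is attained within the family of witnesses*

$$Z_{u,v}=\frac{uu^T+vv^T}{2u^TJv},\qquad u^TJv>0.\tag{5}$$

*(iii) Under the constraints of Ref. [8], the minimum is $(\nu_1+\dots+\nu_{N_B})/N_B$.*

*Proof.* (i) If (4) holds, then every CM $\sigma$ of Bob satisfies

$$0\le\mathrm{Tr}[(Z_B+iY)(\sigma+i\Omega_B)]=\mathrm{Tr}[Z_B\sigma]-\mathrm{Tr}[Y\Omega_B],$$

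so $Z$ is a witness by (2).

Conversely, let $Z$ be a witness and $\eta>0$. Take a Williamson decomposition $Z_B+\eta I=S^TDS$. Evaluating on the CM $S^{-1}S^{-T}$ gives $\mathrm{Tr}D\ge1$. The antisymmetric matrix $Y_\eta=-S^TD\Omega_BS$ satisfies

$$Z_B+\eta I+iY_\eta=S^TD(I-i\Omega_B)S\ge0,\qquad \mathrm{Tr}[Y_\eta\Omega_B]=\mathrm{Tr}D.$$

The inequality and its complex conjugate give $\|Y_\eta\|\le\|Z_B\|+\eta$. Any limit point as $\eta\to0$ solves (4).

(ii) For $z=u+iv$ with $u,v$ real,

$$z^\dagger(\gamma+itJ)z=q(u)+q(v)-2t\,u^TJv.\tag{6}$$

The same identity for $\sigma+i\Omega_B\ge0$ shows that every $Z_{u,v}$ is a witness. By (1), $\gamma+i\nu(\gamma)J$ has a nonzero null vector $u+iv$. For it, (6) gives $u^TJv>0$ and $\mathrm{Tr}[Z_{u,v}\gamma]=\nu(\gamma)$, which is optimal by (3).

(iii) For given $Z_B$, the first inequality in (3) is an equality at $Z=LZ_BL^T$, where $L^T=(-\gamma_{12}^T\gamma_A^{-1},\,I)$. The constraint of Ref. [8] says that $2N_BZ_B$ is a CM. By (2), the minimum is $\mathrm{str}[\Sigma]/N_B$. ∎

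The difference between (ii) and (iii) can decide the result of an experiment. Take a two-mode squeezed vacuum with squeezing $r>0$, and give Bob a further uncorrelated mode with CM $2I$. Then $\nu_1=1/\cosh2r$ and $\nu_2=2$. The constraints of Ref. [8] miss this state for every $r$, even after full tomography, whereas (4) detects it. The witnesses (5) are two-variance inequalities of the type introduced by Reid [17].

## 4. Detection of Gaussian steering with adaptive measurements

By (6), any $z=u+iv$ with $z^\dagger Hz<0$ gives a witness $Z_{u,v}$ with $\mathrm{Tr}[Z_{u,v}\gamma]<1$. The uncertainty relation allows us to start the search for $z$ within the smaller party. Put $g=\varepsilon/E$ and $\Lambda=E+1$.

**Lemma 1.** *For $\gamma\in\mathcal S(E,\varepsilon)$ we have $H\le\Lambda I$, and the lowest eigenvalue $\lambda$ of $H$ is at most $-g$. A corresponding unit eigenvector $z=(z_A,z_B)$ satisfies $\|z_A\|^2\ge g$ and $\|z_B\|^2\ge g$.*

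*Proof.* The first claim follows from $\|J\|=1$. The uncertainty relation gives $q(u)q(\Omega^Tu)\ge1$ for unit $u$, so $\gamma\ge I/E$. With $\nu=\nu(\gamma)$, write

$$H=\nu^{-1}(\gamma+i\nu J)-(\nu^{-1}-1)\gamma.$$

Evaluating on a unit null vector of $\gamma+i\nu J$ gives $\lambda\le-\varepsilon/E$. Finally, $\gamma\ge0$ implies $\lambda\ge-\|z_B\|^2$, and $\gamma+i\Omega\ge0$ implies $\lambda\ge-\|z_A\|^2$. ∎

Once $q(e_i)$ is known for the $2N$ coordinate vectors, the identity

$$2(\gamma x)_i=q(x+e_i)-q(x)-q(e_i)\tag{7}$$

yields $\gamma x$ for real $x$ from $2N+1$ settings. Hence $Hw$ costs $2(2N+1)$ settings for complex $w$. The procedure is as follows.

1. Measure all $q(e_i)$. Draw $w$ uniformly from the unit sphere of the space $\mathbb C^{2K}$ belonging to the smaller party.
2. For $d=0,1,2,\dots$, obtain $H^{d+1}w$ from (7), and diagonalize the compression of $H$ to $\mathrm{span}\{w,Hw,\dots,H^dw\}$.
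3. As soon as a negative eigenvalue appears, with eigenvector $u+iv$, return $Z_{u,v}$.

A setting $x$ is skipped whenever $xx^T$ is a linear combination of the matrices already measured. The procedure needs no knowledge of $E$ or $\varepsilon$.

**Theorem 1.** *The procedure never uses more than $N(2N+1)$ settings. For $0<\delta<1$, it detects each $\gamma\in\mathcal S(E,\varepsilon)$ with probability at least $1-\delta$ within $(2d+3)(2N+1)$ settings, where*

$$d=\left\lceil\frac{E}{\sqrt{2\varepsilon}}\,\ln\frac{16KE^3}{\varepsilon^2\delta}\right\rceil.\tag{8}$$

*For fixed $E$ and $\varepsilon$, also $m_{\rm det}\lesssim N_AN_B$.*

*Proof.* The measured matrices are symmetric and linearly independent, which proves the first claim. Their span contains $xe_i^T+e_ix^T$ for all $i$ and every $x$ used in (7). The returned $u,v$ are real combinations of such $x$, so $Z_{u,v}$ lies in this span.

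Let $\phi(x)=T_d(1-2x/\Lambda)$, where $T_d$ is the Chebyshev polynomial. Then $|\phi|\le1$ on $[0,\Lambda]$, while

$$\phi(\lambda)\ge\tfrac12\big(1+2\sqrt{g/\Lambda}\big)^d\ge\tfrac12e^{d\sqrt{g/\Lambda}}.$$

Expanding $y=\phi(H)w$ in eigenvectors of $H$ gives

$$y^\dagger Hy\le\Lambda-\tfrac g4\,e^{2d\sqrt{g/\Lambda}}\,|z^\dagger w|^2.\tag{9}$$

For a unit vector $z'\in\mathbb C^{2K}$ we have $\mathbb P(|z'^\dagger w|^2\le t)=1-(1-t)^{2K-1}\le2Kt$. By Lemma 1, $|z^\dagger w|^2\ge g\delta/(2K)$ with probability at least $1-\delta$. Since $\Lambda<2E$, the choice (8) then makes (9) negative. At that point at most $2N+2(d+1)(2N+1)$ settings have been used.

For the deterministic bound, start from all $2K$ coordinate vectors of the smaller party and use the sum of their Krylov spaces. This sum contains $\phi(H)w$, where $w$ is the normalized projection of $z$ onto that party. Now $|z^\dagger w|^2\ge g$, so (9) is negative for some $d$ depending only on $E$ and $\varepsilon$. The cost is $\lesssim KN\le2N_AN_B$. ∎

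## 5. Lower bounds on the number of measurements

A run cannot detect $\gamma$ if a non-steerable CM gives the same outcomes on all measured settings, because the returned witness would take the same value on both. The proofs below use only the fact that a setting returns one linear functional of $\gamma$. They remain valid if any such functional may be measured at unit cost.

At least one setting is always needed, so we may assume that the relevant number of modes is large. For a $p\times p'$ matrix $G$ of independent standard normal entries we use the bound [18]

$$\mathbb P\big(\|G\|>\sqrt p+\sqrt{p'}+t\big)\le e^{-t^2/2}.\tag{10}$$

### 5.1. A family of squeezed thermal states

For $a>1$, $\sigma_z=\mathrm{diag}(1,-1)$ and a real $N_A\times N_B$ matrix $C$, let

$$\gamma(C)=\begin{pmatrix}aI&C\otimes\sigma_z\\ C^T\otimes\sigma_z&aI\end{pmatrix}.$$

Smaller matrices $C$ are padded with zeros. A singular value decomposition of $C$ acts by local orthogonal symplectic maps. It splits $\gamma(C)$ into two-mode squeezed thermal blocks and thermal modes. Hence $\gamma(C)$ is a CM if and only if $\|C\|^2\le a^2-1$, and then

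$$\|\gamma(C)\|=a+\|C\|,\qquad\nu(\gamma(C))=a-\|C\|^2/a.\tag{11}$$

Fix $\varepsilon<\varepsilon_E$. There are $a>1$ and $s>0$ with

$$s^2<a^2-1,\qquad a+s<E,\qquad a-s^2/a<1-\varepsilon.$$

Indeed, take $E'$ slightly below $E$, $a=(E'+1/E')/2$, and $s$ slightly below $(E'-1/E')/2$. By continuity there is $\rho\in(0,s)$ such that

$$\begin{aligned}\big|\|C\|-s\big|\le\rho&\ \Longrightarrow\ \gamma(C)\in\mathcal S(E,\varepsilon),\\ \|C\|\le\rho&\ \Longrightarrow\ \gamma(C)\text{ is a non-steerable CM}.\end{aligned}\tag{12}$$

On this family, setting $j$ reveals $\langle Q_j,C\rangle$ for a known matrix $Q_j$. We may assume that the $Q_j$ are orthonormal and that their number is fixed. To arrange this, apply the Gram–Schmidt process, omit dependent functionals, and append unused ones at the end. Our random instances will occasionally be unphysical. The procedure is then run formally on the same linear functionals, with no guarantee of success.

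### 5.2. Non-adaptive and deterministic measurements

**Theorem 2.** *For fixed $E>1$ and $0<\varepsilon<\varepsilon_E$,*

$$m_{\rm na}\gtrsim N^2,\qquad m_{\rm det}\gtrsim N_AN_B,\qquad m_{\rm ad}\gtrsim N.$$

*Proof.* Let the larger party have $n\ge N/2$ modes. We write $C$ as if this party were Bob; otherwise we transpose $C$.

*Non-adaptive procedures.* Take $\gamma=\gamma(se_1\beta^T)$, with $\beta$ uniform on the unit sphere of $\mathbb R^n$. Let $B=\beta\beta^T\otimes I_2$ act on the larger party. Choose $\eta>0$ with $a-\eta\ge\sqrt{1+s^2}$, so that $\gamma+tB-\eta I$ is a CM for all $t\ge0$. Its only correlated block has

$$\nu=a-\eta+t-\frac{s^2}{a-\eta}\qquad\text{or}\qquad \nu=a-\eta-\frac{s^2}{a-\eta+t},$$

according to which party is larger. As $a-\eta>1$, we can fix $t$, independently of $N$, so that this CM is non-steerable.

Let $\Pi$ be the orthogonal projection onto the span of the measured matrices $u_ju_j^T$. It is independent of $\beta$. The matrix $\gamma'=\gamma+t(B-\Pi B)$ gives the same outcomes as $\gamma$. If $t\|\Pi B\|_F\le\eta$, then $\gamma'\ge\gamma+tB-\eta I$, so $\gamma'$ is a non-steerable CM.

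Take an orthonormal basis $V_j$ of the span. Then $\langle V_j,B\rangle=\beta^TM_j\beta$, where $M_j$ is the sum of the $xx$ and $pp$ blocks of $V_j$ on the larger party. We have $\|M_j\|_F^2\le2$, and Bessel's inequality gives $\sum_j(\mathrm{Tr}M_j)^2\le2n$. Therefore

$$\mathbb E\|\Pi B\|_F^2=\sum_j\frac{(\mathrm{Tr}M_j)^2+2\|M_j\|_F^2}{n(n+2)}\le\frac{2n+4m}{n^2}.$$

By Markov's inequality, detection has probability at most $t^2(2n+4m)/(\eta n)^2$. This forces $m\gtrsim n^2$.

*Deterministic procedures.* Run the procedure on $\gamma(0)$, and let $\Pi$ project onto the span of the $Q_j$. Some matrix unit $F=e_ie_l^T$ satisfies $\|\Pi F\|_F^2\le m/(N_AN_B)$. For $C=s(F-\Pi F)$ the run is the same as for the non-steerable $\gamma(0)$. Yet $\gamma(C)\in\mathcal S(E,\varepsilon)$ by (12) if $m\le\rho^2N_AN_B/s^2$.

*General procedures.* Take $C=se_1\xi^T/\sqrt n$, with $\xi$ standard normal in $\mathbb R^n$. Then $\gamma(C)\in\mathcal S(E,\varepsilon)$ with probability tending to one. Adaptively chosen orthonormal functionals of $\xi$ have independent standard normal values. For $m\le n$, the projection $\xi'$ of $\xi$ onto the measured directions thus has $\mathbb E\|\xi'\|^2=m$. Replacing $\xi$ by $\xi'$ preserves the outcomes. By (12), it gives a non-steerable CM except with probability at most $s^2m/(\rho^2n)$. Hence $m\gtrsim n$. ∎

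The first bound applies to the scheme of Ref. [8] for any distribution of the random directions, even if the exact constraints (4) are used.

### 5.3. General adaptive measurements

We now hide one strongly correlated pair of modes among weak random correlations. Planted matrices of this kind appear in Refs. [13, 14], and the idea of truncating a likelihood ratio appears in Ref. [13]. We truncate at a stopping time. This will show that doubling the overlap with the hidden pair takes of order $K$ settings, however they are chosen.

**Lemma 2.** *Let $Q_1,\dots,Q_b$ be fixed orthonormal $K\times K$ matrices, $K\ge2$. Let $\alpha,\beta$ be independent uniform unit vectors in $\mathbb R^K$. For $\tau\ge1$, with probability at least $1-3e^{-\tau}$,*

$$\Big(\sum_{j}(\alpha^TQ_j\beta)^2\Big)^{1/2}\le\frac{5\sqrt{b\tau}+4\tau}{K}.$$

*Proof.* An $L$-Lipschitz function $f$ on the sphere obeys $\mathbb P(f>\mathbb Ef+t)\le e^{-(K-1)t^2/(2L^2)}$ [19]. It therefore exceeds $\mathbb Ef+2L\sqrt{\tau/K}$ with probability at most $e^{-\tau}$.

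Let $M$ have rows $\alpha^TQ_j$, so that $\mathbb E\|M\|_F^2=b/K$. As functions of $\alpha$, the norm $\|M\|_F$ is $\sqrt b$-Lipschitz and, by orthonormality, $\|M\|$ is $1$-Lipschitz. Except with probability $2e^{-\tau}$,

$$\|M\|_F\le\frac{\sqrt b+2\sqrt{b\tau}}{\sqrt K},\qquad\|M\|\le\frac{\sqrt b+2\sqrt\tau}{\sqrt K}.$$

Given $\alpha$, we have $\|M\beta\|\le\|M\|_F/\sqrt K+2\|M\|\sqrt{\tau/K}$ except with probability $e^{-\tau}$. The three bounds together give the claim. ∎

**Theorem 3.** *For fixed $E>1$ and $0<\varepsilon<\varepsilon_E$, we have $m_{\rm ad}\gtrsim K\ln K$.*

*Proof.* Take $\alpha,\beta$ as in Lemma 2 and an independent standard normal $K\times K$ matrix $G$. Put

$$C=\frac{\rho}{6\sqrt K}\,G+s\,\alpha\beta^T,\qquad\kappa=\frac{36s^2}{\rho^2}.$$

By (10), $\|G\|\le3\sqrt K$ except with probability $e^{-K/2}$. On this event the first term of $C$ has norm at most $\rho/2$, and $\gamma(C)\in\mathcal S(E,\varepsilon)$.

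Condition on the seed, and define

$$y_j=\frac{6\sqrt K}{\rho}\langle Q_j,C\rangle,\qquad\mu_j=\alpha^TQ_j\beta,\qquad x_t=\sum_{j\le t}\mu_j^2.$$

The variables $\alpha,\beta,y_1,\dots,y_{j-1}$ determine $\mu_j$ and $x_j$. Given them, $y_j$ is normal with mean $\sqrt{\kappa K}\mu_j$ and variance one, because $Q_j$ is orthogonal to the earlier $Q_i$. Set

$$b=\left\lfloor\frac{K}{200(\kappa+1)}\right\rfloor,\qquad x_*=\frac1{256(\kappa+1)^2}.$$

We claim that for $4/K\le x\le x_*$ the event $\mathcal E=\{x_t\le x,\ x_{t+b}>2x\}$ satisfies

$$\mathbb P(\mathcal E)\le\sqrt3\,e^{-Kx}.\tag{13}$$

Let $\mathbb P_0$ be the law under which the procedure receives independent standard normal $y_j$, independent of $\alpha$ and $\beta$. Under $\mathbb P_0$ the whole sequence $(Q_j)$ is independent of $\alpha,\beta$. Apply Lemma 2 to $Q_{t+1},\dots,Q_{t+b}$ with $\tau=2(\kappa+1)Kx$. Our choices give $5\sqrt{b\tau}/K\le\sqrt x/2$ and $4\tau/K\le\sqrt x/2$. Hence

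$$\mathbb P_0(\mathcal E)\le\mathbb P_0(x_{t+b}-x_t>x)\le3e^{-2(\kappa+1)Kx}.$$

To pass from $\mathbb P_0$ to $\mathbb P$, let

$$\theta_j=\sqrt{\kappa K}\,\mu_j\mathbf 1_{\{x_j\le2x\}},\qquad L=\prod_{j\le t+b}e^{\theta_jy_j-\theta_j^2/2}.$$

Split $\mathcal E$ according to the first index $j$ with $x_j>2x$. The part with index $j$ is determined by $\alpha,\beta,y_1,\dots,y_{j-1}$, and on it $L$ equals the likelihood ratio of these variables. Thus $\mathbb P(\mathcal E)=\mathbb E_0[L\mathbf 1_{\mathcal E}]$.

We have $\sum_j\theta_j^2\le2\kappa Kx$, and $\prod_je^{2\theta_jy_j-2\theta_j^2}$ has $\mathbb P_0$-mean one. Therefore $\mathbb E_0L^2\le e^{2\kappa Kx}$, and the Cauchy–Schwarz inequality proves (13).

Let $R=\lfloor\log_2(x_*K/4)\rfloor$, and suppose $m\le Rb$. Pad the procedure to exactly $Rb\le K^2$ functionals. Apply (13) with $t=lb$ and $x=2^{l+2}/K$ for $l=0,\dots,R-1$. Since $x_0=0$,

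$$\mathbb P(x_{Rb}>x_*)\le\sqrt3\sum_{l\ge0}e^{-2^{l+2}}<0.04.$$

Let $\Pi$ project onto the span of the $Q_j$. The matrix

$$C'=\frac{\rho}{6\sqrt K}\,G+s\,\Pi(\alpha\beta^T)$$

gives the same outcomes as $C$. If $\|G\|\le3\sqrt K$ and $x_{Rb}\le x_*$, then $\|C'\|\le\rho/2+s\sqrt{x_*}\le\rho$, so $\gamma(C')$ is a non-steerable CM. Detection therefore has probability at most $0.04+e^{-K/2}$. Definition 1 requires at least $\frac23(1-e^{-K/2})$. For large $K$ this is a contradiction, so $m_{\rm ad}>Rb\gtrsim K\ln K$. ∎

### 5.4. Weakly steerable states

We next show that the factor $\varepsilon^{-1/2}$ in (8) is necessary. Let $5\le k\le K$ and $X=GG^T/K$, where $G$ is a standard normal $K\times(K+k)$ matrix. We use two facts about this Wishart matrix [20]. Its density on $X>0$ is proportional to

$$f(X)=(\det X)^{(k-1)/2}e^{-K\mathrm{Tr}X/2},$$

and each diagonal entry of $X^{-1}$ is distributed as $K/\chi^2_{k+1}$. The second fact gives

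$$\mathbb E\,\mathrm{Tr}X^{-1}=T:=\frac{K^2}{k-1},\qquad\mathbb E(\mathrm{Tr}X^{-1})^2\le\frac{K^4}{(k-1)(k-3)}\le2T^2.\tag{14}$$

By (10), $\mathbb P(\|X\|>9)$ and $\mathbb E(\|X\|-9)_+^2$ tend to zero as $K\to\infty$, uniformly in $k$.

The next lemma restricts $f$ to the affine space of matrices consistent with the data and uses a trace identity there. Dorn et al. [16] use these two ingredients in their lower bounds for gradient-free minimization of quadratic functions. We include a proof of the form we need, and then connect it to witnesses by a deflation argument.

**Lemma 3.** *Suppose that at most $K^2/4$ adaptively chosen linear functionals of $X$, together with the seed, determine a subspace $U\subset\mathbb R^K$ and the vectors $Xu$ for all $u\in U$. Let $P$ project onto $U^\perp$. If $K$ exceeds an absolute constant, then $\mathbb E\,\mathrm{Tr}[PX^{-1}]\ge T/20$.*

*Proof.* Condition on the seed, and pad to $M=\lfloor K^2/4\rfloor$ orthonormal functionals. The symmetric matrices consistent with the data form an affine space $\mathcal A$ of dimension $D=K(K+1)/2-M\ge K^2/4$. Each new functional is fixed by the earlier data and cuts the current affine space into parallel slices. By induction and Fubini's theorem, the conditional density of $X$ on $\mathcal A$ is proportional to $f$.

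Let $\bar X$ be the conditional mean. Extended by zero, $f$ is continuously differentiable because $k\ge5$, and it decays exponentially together with its gradient. The divergence of the field $(X-\bar X)f(X)$ therefore integrates to zero over $\mathcal A$:

$$D+\mathbb E\Big[\big\langle\tfrac{k-1}2X^{-1}-\tfrac K2I,\ X-\bar X\big\rangle\,\Big|\,\mathcal A\Big]=0.$$

The term with $I$ has mean zero, so

$$\mathbb E\,\mathrm{Tr}[X^{-1}(\bar X-X)]=\frac{2D}{k-1}\ge\frac T2.$$

The matrix $\bar X-X$ annihilates $U$. Hence

$$\mathrm{Tr}[X^{-1}(\bar X-X)]=\mathrm{Tr}[PX^{-1}P(\bar X-X)]\le\|\bar X\|\,\mathrm{Tr}[PX^{-1}].$$

Write $\|\bar X\|\le9+(\|\bar X\|-9)_+$. The Cauchy–Schwarz and Jensen inequalities and (14) give

$$\frac T2\le9\,\mathbb E\,\mathrm{Tr}[PX^{-1}]+\sqrt2\,T\,\big(\mathbb E(\|X\|-9)_+^2\big)^{1/2}.$$

For large $K$ the last term is at most $T/20$, which proves the lemma. ∎

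**Theorem 4.** *For every $E>1$ there are $c,\varepsilon_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$,*

$$m_{\rm ad}\ge c\,K\min\{K,\varepsilon^{-1/2}\}.$$

*Proof.* Suppose that a procedure with $m$ settings meets Definition 1. We use it repeatedly to build a subspace to which Lemma 3 applies.

*Step 1: a witness gives a negative direction.* Choose $a>1$ so close to one that $s_0=\sqrt{a^2-a}$ satisfies $a+s_0<E$. By (11), $\gamma(C)$ is a non-steerable CM exactly when $\|C\|\le s_0$. Choose $0<\theta\le s_0/10$ so that $\gamma(C)$ is a CM bounded by $EI$ whenever $\|C\|\le s_0+\theta$. Put $\varepsilon'=a\varepsilon/(2s_0\theta)$.

Let $Y$ be a symmetric $K\times K$ matrix with $-I\le Y\le10I$ and an eigenvalue at most $-\varepsilon'$. Then $C=s_0I-\theta Y$ is positive semidefinite, and $\gamma(C)\in\mathcal S(E,\varepsilon)$ by (11).

Suppose $Z$ detects $\gamma(C)$. For symmetric $C'$, write $\mathrm{Tr}[Z\gamma(C')]=z_0-\langle W,C'\rangle$, where the symmetric matrix $W$ is known from $Z$. Let $W=\sum_iw_iu_iu_i^T$ be its spectral decomposition. Evaluating $Z$ at $C$ and at $C'=s_0\,\mathrm{sign}(W)$ gives

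$$\sum_iw_i\,u_i^TCu_i>z_0-1\ge s_0\sum_i|w_i|.$$

Since $C\ge0$, some $u_i$ has $u_i^TCu_i>s_0$, that is, $u_i^TYu_i<0$. We find it by evaluating all $K$ candidates. Thus $m+K$ functionals of $Y$ yield a unit vector $u$ with $u^TYu<0$, with probability at least $2/3$.

*Step 2: repetition.* Set

$$\eta=\frac1{200},\qquad\omega=\Big(\frac{k-1}{\eta K}\Big)^2,$$

where $k\ge5$ is the least integer for which $\eta\omega\ge\varepsilon'$. Then $k\lesssim1+K\sqrt\varepsilon$, with a constant depending only on $E$. For large $K$ and small $\varepsilon_0$ we have $k\le\eta^5K/32$, and so $\omega\le1$.

Start from $U=\{0\}$ and perform $R=2k/\eta^5$ rounds. In each round, apply Step 1 with a fresh seed to

$$Y=X-\omega P+\eta\omega I,$$

where $P$ projects onto the current $U^\perp$. If a unit $u$ with $u^TYu<0$ is found, add it to $U$ and measure $Xu$. In total this uses at most $R(m+2K)$ functionals of $X$.

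An added vector satisfies $u^TXu<\omega$ and $\|Pu\|^2>\eta$. For $v=Pu/\|Pu\|$, the Cauchy–Schwarz inequality gives

$$\eta<(v^Tu)^2\le(v^TX^{-1}v)(u^TXu)<\omega\,v^TX^{-1}v.$$

The successive vectors $v$ are orthonormal. The number of additions is therefore at most $(\omega/\eta)\mathrm{Tr}X^{-1}$, whose mean is $(k-1)/\eta^3$.

Call $U$ *complete* if $X\ge\omega(P-2\eta I)$. This property persists when $U$ grows. If $\|X\|\le9$ and $U$ is incomplete, then $Y$ meets the assumptions of Step 1, so the round adds a vector with probability at least $2/3$. The expected number of such rounds is thus at most $3k/(2\eta^3)$. By Markov's inequality, the final $U$ is incomplete with probability at most

$$\frac{3k}{2\eta^3R}+\mathbb P(\|X\|>9)\le\eta^2\tag{15}$$

for large $K$.

*Step 3: comparison with Lemma 3.* If $U$ is complete, a unit eigenvector $v_i$ of $X$ with eigenvalue $\lambda_i$ satisfies $\|Pv_i\|^2\le\min\{1,\lambda_i/\omega\}+2\eta$. Dividing by $\lambda_i$ and summing gives

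$$\mathrm{Tr}[PX^{-1}]\le2\,\mathrm{Tr}(X+\omega I)^{-1}+2\eta\,\mathrm{Tr}X^{-1}.\tag{16}$$

Append $\ell=(k-1)/\eta$ independent columns to $G$, and let $X'$ be the resulting matrix, still normalized by $K$. The difference $(X+\omega I)^{-1}-(X'+\omega I)^{-1}$ has rank at most $\ell$ and norm at most $1/\omega$. Therefore

$$\mathbb E\,\mathrm{Tr}(X+\omega I)^{-1}\le\mathbb E\,\mathrm{Tr}X'^{-1}+\frac\ell\omega\le\frac{K^2}{\ell}+\frac\ell\omega=2\eta T.$$

By (16), runs ending with a complete $U$ contribute at most $6\eta T$ to $\mathbb E\,\mathrm{Tr}[PX^{-1}]$. By (14), (15) and the Cauchy–Schwarz inequality, the other runs contribute at most $\sqrt2\,\eta T$. The sum is below $8\eta T=T/25$.

Lemma 3 now forces $R(m+2K)>K^2/4$. Hence

$$m>\frac{\eta^5K^2}{8k}-2K\ge\frac{\eta^5K^2}{16k}\gtrsim K\min\{K,\varepsilon^{-1/2}\}.\qquad∎$$

Theorems 1–4, together with full tomography as a non-adaptive procedure, give our main result.

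**Theorem 5 (Number of settings).** *Let $E>1$ and $0<\varepsilon<\varepsilon_E$. For all $N_A,N_B\ge1$, with constants depending only on $E$ and $\varepsilon$,*

$$m_{\rm na}\asymp N^2,\qquad m_{\rm det}\asymp N_AN_B,\qquad N+K\ln K\lesssim m_{\rm ad}\lesssim N\ln2K.$$

*In particular, $m_{\rm ad}\asymp N\ln N$ if $N_A\asymp N_B$, and $m_{\rm ad}\asymp N$ if one party has a bounded number of modes. For $\varepsilon\le\varepsilon_0(E)$, with constants depending only on $E$,*

$$K\min\{K,\varepsilon^{-1/2}\}\lesssim m_{\rm ad}\lesssim N\min\{N,\ \varepsilon^{-1/2}\ln(2K/\varepsilon)\}.$$

## 6. Statistical analysis

For a Gaussian state, $n$ repetitions of a setting give an unbiased estimate $\hat q(u)$ with variance $2q(u)^2/(n-1)$. To control these errors we replace the Krylov step by a power iteration, in the spirit of Hardt and Price [21].

**Theorem 6.** *Fix $E>1$ and $\varepsilon,\delta\in(0,1)$. There is a procedure that uses $\lesssim N\ln2K$ settings, each repeated $\lesssim N\ln2K$ times, and behaves as follows on Gaussian states with $\gamma\le EI$. It reports steering with probability at least $1-\delta$ if $\nu(\gamma)\le1-\varepsilon$, and with probability at most $\delta$ if $\nu(\gamma)\ge1$.*

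*Proof.* Use fresh data for every estimate. For a real unit vector $x$, estimate $(\gamma x)_i$ by $[\hat q(x+e_i)-\hat q(x-e_i)]/4$. The errors are independent and centred, with variance at most $4E^2/(n-1)$.

Put $M=I-H/\Lambda\ge0$, and let $y$ be a complex unit vector. Apply the estimate to its normalized real and imaginary parts and rescale. With $8N$ settings this gives $My+\zeta$, where for any fixed unit vector $z$

$$\mathbb E\|\zeta\|^2\le\frac{8N}{n-1},\qquad\mathbb E|z^\dagger\zeta|^2\le\frac4{n-1}.$$

By (6), two more settings estimate $y^\dagger Hy$ without bias and with variance at most $2E^2/(n-1)$.

Let $h=g/\Lambda\le\frac12$ and $r^2=g\delta/(4K)$. Let $d\lesssim\ln2K$ be the least integer with $(1+h/12)^dr>1$. Start from the random vector $y_0=w$ of Section 4, and obtain $y_{j+1}$ by normalizing $My_j+\zeta_j$. Report steering if the estimate of $y_j^\dagger Hy_j$ is below $-g/4$ for some $j<d$.

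Let $z$ be a unit eigenvector for the lowest eigenvalue of $H$. By Markov's inequality, some $n\lesssim Nd$ ensures that, with probability at least $1-\delta/2$, the following hold for all $j<d$:

- $\|\zeta_j\|\le h/24$;
- $|z^\dagger\zeta_j|\le hr/24$;
- the estimate of $y_j^\dagger Hy_j$ is within $g/4$ of its true value.

On this event no report is made if $H\ge0$.

If $\gamma\in\mathcal S(E,\varepsilon)$, then also $|z^\dagger y_0|\ge r$ except with probability $\delta/2$, as in the proof of Theorem 1. Suppose that $y_j^\dagger Hy_j\ge-g/2$ for all $j<d$. The largest eigenvalue $\mu$ of $M$ belongs to $z$ and is at least $1+h$. From $M^2\le\mu M$,

$$\|My_j\|\le\mu\sqrt{\frac{1+h/2}{1+h}}\le\mu\Big(1-\frac h6\Big).$$

By induction,

$$|z^\dagger y_{j+1}|\ge\frac{1-h/24}{1-h/8}\,|z^\dagger y_j|\ge\Big(1+\frac h{12}\Big)|z^\dagger y_j|.$$

This gives $|z^\dagger y_d|>1$, which is impossible. Hence $y_j^\dagger Hy_j<-g/2$ for some $j<d$, and steering is reported. ∎

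The total number of copies of the state is $\lesssim N^2\ln^22K$, and each copy is measured by a single homodyne detector.

## 7. Summary and conclusions

We have given linear constraints that describe all second-moment steering witnesses, and have determined how many variances are needed to find one. In the worst case, random non-adaptive settings save at most a constant factor over tomography. For parties of comparable size the same is true of deterministic adaptive settings. Randomness and feedback together reduce the number to order $N\ln N$, and no procedure based on linear functionals of the CM does better for such parties. The advantage shrinks as the steering becomes weaker and is lost at $\varepsilon\sim N^{-2}$.

These are worst-case results, and we have not optimized the constants. They concern many modes and do not conflict with the numerical savings of Ref. [8] for two and three modes. They count one variance per setting, so an apparatus with many detectors can obtain several of the required numbers at once.

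The upper and lower bounds on $m_{\rm ad}$ still differ by at most a logarithmic factor in two regimes: $1\ll K\ll N$ at fixed $\varepsilon$, and $\varepsilon\to0$ for comparable parties. The weak-steering limit for very unequal parties and the optimal dependence on $E$ also remain open.
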